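\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\ab{\mathrm{ab}}
\def\per{\mathrm{per}}
\def\cc{\mathrm{cc}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\tp{\mathsf{T}}

\title{A Short Proof that Maximal Abelian Covers\\ of Regular Graphs Have No Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Magee, Sabri and Thomas proved that a Schr\"odinger operator lifted from a
finite regular multi-graph to its maximal abelian cover has no eigenvalues, as
conjectured by Higuchi and Nomura. We give a short, self-contained proof: we
differentiate the Floquet eigenvalue equation once and compare two dimensions.
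No matching polynomials or factor theorems are needed. The argument also
characterizes the eigenvalues over an arbitrary base graph. In an appendix, we
compare this characterization with the known ones and recover Spier's theorem
that the maximal abelian and universal covers have the same eigenvalues.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a finite connected multi-graph. Its \textbf{maximal abelian
cover} $G^{\ab}$ is the connected cover associated with the commutator subgroup
of $\pi_1(G)$. Give each directed edge $e$ a complex weight
$w_e=\overline{w_{e^{-1}}}\neq0$ and each vertex $u$ a real potential $\cV_u$.
These data define the \textbf{Schr\"odinger operator}
\[
(\cH\phi)(u)=\cV_u\,\phi(u)+\sum_{e:\,o(e)=u}w_e\,\phi(t(e)),
\]
where $o(e)$ and $t(e)$ are the origin and terminus of $e$. Lifting the weights
and potentials gives a bounded self-adjoint operator $\cH^{\ab}$ on
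$\ell^2(G^{\ab})$. We study its eigenvalues, also called flat bands.

Our first statement locates these eigenvalues on induced subtrees of $G$.

\begin{theorem}\label{thm:criterion}
A real number $\lambda$ is an eigenvalue of $\cH^{\ab}$ if and only if there is
a set $X\subseteq V$ such that more than $|X|$ of the components of
$G\setminus X$ are trees $T$ for which $\lambda$ is an eigenvalue of $\cH|_T$.
\end{theorem}

A regular graph has too many edges for such a set $X$ to exist. This gives the
main theorem of Li, Magee, Sabri and Thomas \cite[Theorem 1.2]{LMST}, which
settled \cite[Conjecture 6.12]{HN}.

\begin{theorem}\label{thm:regular}
Let $G$ be $d$-regular with $d\geq2$. Then, for every choice of weights and
potentials, $\cH^{\ab}$ has no eigenvalues.
\end{theorem}

The condition $d\geq2$ is implicit in \cite{LMST}. It excludes only the single
vertex and the single edge, which are their own maximal abelian covers and so
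do have eigenvalues.

Both theorems are known, Theorem~\ref{thm:criterion} being a reformulation of a
result of Spier \cite{Spier}. The contribution of this paper is the proof. For
Theorem~\ref{thm:regular} it consists of the standard Floquet reduction
(Lemma~\ref{lem:floquet}), half a page of linear algebra
(Proposition~\ref{prop:trees}) and a count of edges. It treats even and odd
degrees alike, and loops, multiple edges and bridges need no separate argument.

\subsection{Prior work}

Higuchi and Nomura \cite{HN} ruled out eigenvalues of the Laplacian on
$G^{\ab}$ when $G$ has a $2$-factor, which covers all regular graphs of even
degree. We know of two proofs of Theorem~\ref{thm:regular} in full. The
original one \cite{LMST} first characterizes the eigenvalues through the
matching polynomials of the graphs obtained from $G$ by deleting disjoint
cycles. It then finds suitable cycles by several inductions, using the tree of
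bridge-blocks and a $2$-factor theorem for odd-regular graphs with few bridges.

The second proof is due to Spier \cite{Spier}. It starts from the same
characterization and uses the Gallai--Edmonds decomposition for matching
polynomials to show that $G^{\ab}$ and the universal cover have the same
eigenvalues. It ends by invoking Aomoto's theorem \cite{Aomoto} that the
universal cover of a regular graph has none. Spier asks for a proof that the
two covers have the same eigenvalues which avoids the Gallai--Edmonds
decomposition. Corollary~\ref{cor:spier} provides one.

Several ideas below are borrowed. The condition in Theorem~\ref{thm:criterion}
was discovered for universal covers by Aomoto \cite{Aomoto} and by Banks,
Garza-Vargas and Mukherjee \cite{BGVM}. The passage from such a condition to
the regular case goes back to \cite{Aomoto}, and our proof that the condition
is sufficient adapts the patching of eigenvectors in \cite{BGVM}. The use of
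one Floquet variable for each edge follows \cite{LMST}.

Differentiating an eigenvalue equation and pairing the result with an
eigenvector is the classical Hellmann--Feynman argument. For phases on the
edges of a graph, it shows that no current flows along any edge at a critical
point of a simple eigenvalue; see \cite{Berkolaiko,CdV}, \cite[\S4]{AG}, and
\cite{ABG} for the supports of the corresponding eigenvectors. The step that we
have not seen elsewhere is to pair with every vector that solves the transposed
equation \emph{only on the support} of the eigenvector. There are more
independent vectors of this kind than boundary vertices of the support, and
this surplus produces the trees.

\subsection{Overview of the paper}

Section~\ref{sec:floquet} reduces the problem to the kernel of a finite matrix
of rational functions. Section~\ref{sec:criterion} studies the support of a
vector in this kernel and proves Theorem~\ref{thm:criterion}.
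Section~\ref{sec:regular} proves Theorem~\ref{thm:regular}, for which
\S\,\ref{sec:proofcriterion} may be skipped. Appendix~\ref{app} makes the
comparison with \cite{BGVM,LMST,Spier} and is not used in the rest of the
paper.

\subsection{Notation}

Loops and multiple edges are allowed. Every edge, including a loop, gives two
distinct directed edges $e$ and $e^{-1}$, and $\vec E$ is the set of all of
them. The degree of $u$ is the number of $e\in\vec E$ with $o(e)=u$. A loop and
a pair of parallel edges both count as cycles, and a \textbf{tree} is a
connected multi-graph without cycles.

For $S\subseteq V$, the subgraphs induced on $S$ and on $V\setminus S$ are
$G[S]$ and $G\setminus S$. The \textbf{boundary} $\partial S$ is the set of
vertices outside $S$ with a neighbor in $S$. For a subgraph $T$, we write $V_T$
for its vertex set, $\cc(T)$ for its number of components, and $G\setminus T$
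for $G\setminus V_T$. If $A$ is a matrix indexed by $V$, then $A|_T$ is its
principal submatrix on $V_T$. If $K$ is a field, $K^S$ is the space of vectors
in $K^V$ that vanish outside $S$.

\section{The Floquet matrix of the maximal abelian cover}\label{sec:floquet}

Let $r=|E|$, and list the edges as $e_1,\dots,e_r$ with one orientation chosen
for each. Let
\[
K=\mathbb C(z_1,\dots,z_r)
\]
be the field of rational functions in $r$ variables, and put $z_{e_j}=z_j$ and
$z_{e_j^{-1}}=z_j^{-1}$. For a fixed $\lambda\in\mathbb R$, define the
$V\times V$ matrix $M$ over $K$ by
\begin{equation}\label{eq:M}
M_{uv}=(\cV_u-\lambda)\,\delta_{uv}+\sum_{e:\;o(e)=u,\;t(e)=v}w_ez_e .
\end{equation}
The next lemma is standard Floquet theory; compare \cite{SY} and
\cite[\S2]{LMST}.

\begin{lemma}\label{lem:floquet}
The number $\lambda$ is an eigenvalue of $\cH^{\ab}$ if and only if $Mf=0$ for
some non-zero $f\in K^V$.
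\end{lemma}

\begin{proof}
Let $[e_j]$ be the $j$th standard basis vector of $\mathbb Z^r$, and let
$[e_j^{-1}]=-[e_j]$. Form the cover $G^{\per}$ of $G$ with vertex set
$\mathbb Z^r\times V$ in which each $e\in\vec E$ lifts to edges from $(n,o(e))$
to $(n+[e],t(e))$, for $n\in\mathbb Z^r$. A closed walk in $G$ lifts to a
closed walk exactly when the sum of $[e]$ over its steps is zero. This sum is
the class of the walk in $H_1(G,\mathbb Z)\subseteq\mathbb Z^r$, which is the
abelianization of $\pi_1(G)$. So every component of $G^{\per}$ is the cover
associated with the commutator subgroup. The lift $\cH^{\per}$ of $\cH$ is
therefore a direct sum of copies of $\cH^{\ab}$, and has the same eigenvalues.

The Fourier transform $\hat\psi_v(z)=\sum_n\psi(n,v)z^{-n}$ identifies
$\ell^2(G^{\per})$ with $L^2(\mathbb T^r;\mathbb C^V)$, and turns
$\cH^{\per}-\lambda$ into multiplication by $M(z)$. If $\lambda$ is an
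eigenvalue, then $\det M(z)$ vanishes on a subset of the torus $\mathbb T^r$ of
positive measure. A non-zero Laurent polynomial vanishes only on a null subset
of $\mathbb T^r$, by Fubini's theorem and induction on $r$. Hence $\det M=0$ in
$K$, and $f$ exists. Conversely, given $f$, we may clear denominators to obtain
a non-zero element of $L^2(\mathbb T^r;\mathbb C^V)$ annihilated by $M(z)$.
\end{proof}

\section{A criterion in terms of induced trees}\label{sec:criterion}

\subsection{The support of a kernel vector}

The following proposition is the heart of the paper. All dimensions are taken
over $K$.

\begin{proposition}\label{prop:trees}
Let $f\in K^V$ be non-zero with $Mf=0$, and let $S=\{v\in V:f_v\neq0\}$. Then
more than $|\partial S|$ of the components of $G[S]$ are trees.
\end{proposition}

\begin{proof}
Let $k$ be the number of components of $G[S]$ that are trees. We show that the
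space
\[
Y=\bigl\{y\in K^{S\cup\partial S}:\ y^{\tp}Mg=0\ \text{ for all }g\in K^S\bigr\}
\]
satisfies $|\partial S|<\dim Y\leq k$.

\smallskip
\noindent\textbf{Step 1. The lower bound.}
The space $Y$ is cut out of $K^{S\cup\partial S}$ by one linear equation for
each vector in a basis of $MK^S$. Since $0\neq f\in K^S$ and $Mf=0$, there are
at most $|S|-1$ such equations. Hence $\dim Y\geq|\partial S|+1$.

\smallskip
\noindent\textbf{Step 2. An identity along each edge.}
Let $y\in Y$, and let $e=e_j$ run from $u$ to $v$. Applying
$D=z_j\,\partial/\partial z_j$ entrywise to $Mf=0$ gives
\[
(DM)f+M(Df)=0 .
\]
The entries of $f$ outside $S$ are the zero function, so $Df\in K^S$ and
$y^{\tp}M(Df)=0$. It follows that $y^{\tp}(DM)f=0$. Only the terms of
\eqref{eq:M} coming from $e$ and $e^{-1}$ involve $z_j$, so this says
\[
w_ez_e\,y_uf_v=w_{e^{-1}}z_{e^{-1}}\,y_vf_u ,
\]
whether or not $u=v$. Reversing $e$ exchanges the two sides, so the identity
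holds for all $e\in\vec E$. When $u\in S$ we can solve for $y_v$:
\begin{equation}\label{eq:transport}
y_v=\frac{w_e}{w_{e^{-1}}}\,z_e^2\,\frac{f_v}{f_u}\,y_u
\qquad\text{for every directed edge $e$ from $u\in S$ to $v\in V$.}
\end{equation}

\smallskip
\noindent\textbf{Step 3. The upper bound.}
Every $y\in Y$ has the following three properties.
\begin{enumerate}
\item[(a)] \emph{It vanishes on $\partial S$.} A vertex $v\in\partial S$ has a
neighbor $u\in S$, and $f_v=0$ in \eqref{eq:transport}.
\item[(b)] \emph{If it vanishes at one vertex of a component of $G[S]$, then it
vanishes on that component.} Apply \eqref{eq:transport} along paths.
\item[(c)] \emph{It vanishes on each component of $G[S]$ that contains a
cycle.} Orient the cycle, call it $C$, and apply \eqref{eq:transport} once
around it, starting at a vertex $u$. The ratios $f_v/f_u$ cancel, leaving
\[
y_u=y_u\prod_{e\in C}\frac{w_e}{w_{e^{-1}}}\,z_e^2 .
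\]
The edges of $C$ carry distinct variables, so the product is a non-constant
monomial and is not equal to $1$ in $K$. Thus $y_u=0$, and (b) applies.
\end{enumerate}
Choose one vertex in each of the $k$ tree components. By (a)--(c), an element
of $Y$ that vanishes at these $k$ vertices is zero. Hence $\dim Y\leq k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}\label{sec:proofcriterion}

We first remove the variables on an induced subtree $T$ of $G$. Fix a root of
$T$, and let $\Delta$ be the diagonal matrix whose entry $\Delta_v$ is the
product of the $z_e$ along the path in $T$ from the root to $v$. Then
$z_e=\Delta_{t(e)}/\Delta_{o(e)}$ for each directed edge of $T$, so
$M|_T=\Delta^{-1}(\cH|_T-\lambda)\Delta$. In particular,
\begin{equation}\label{eq:gauge}
M|_T\text{ is singular}\iff\lambda\text{ is an eigenvalue of }\cH|_T .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
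Suppose that $\lambda$ is an eigenvalue of $\cH^{\ab}$. Take $f$ from
Lemma~\ref{lem:floquet}, let $S$ be its support, and put $X=\partial S$. Each
component $T$ of $G[S]$ is a component of $G\setminus X$. Since $f$ vanishes on
$X$, its restriction to $T$ is a non-zero vector in the kernel of $M|_T$. The
required trees are now given by Proposition~\ref{prop:trees} and
\eqref{eq:gauge}.

Conversely, let $T_1,\dots,T_k$, with $k>|X|$, be trees as in the statement. By
\eqref{eq:gauge} there are non-zero vectors $g_i$, supported on $T_i$, such
that $Mg_i$ vanishes on $T_i$. All neighbors of $T_i$ outside $T_i$ lie in $X$,
so $Mg_i\in K^X$. Thus $M$ maps the $k$-dimensional span of the $g_i$ into a
space of dimension $|X|<k$. It therefore has a non-zero kernel, and
Lemma~\ref{lem:floquet} applies.
\end{proof}

\section{Regular multi-graphs}\label{sec:regular}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
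Suppose that $\cH^{\ab}$ has an eigenvalue. By Lemma~\ref{lem:floquet} and
Proposition~\ref{prop:trees}, there is a set $S\subseteq V$ such that
$k>|\partial S|$ of the components of $G[S]$ are trees. If such a tree has $s$
vertices, then exactly $s-1$ edges of $G$ have both ends in it. The number of
edges leaving it is therefore
\[
ds-2(s-1)=d+(d-2)(s-1)\geq d .
\]
All of these edges end in $\partial S$, which meets at most $d|\partial S|$
edges. So $dk\leq d|\partial S|$, a contradiction.
\end{proof}

\begin{remark}
This proof never uses self-adjointness. Theorem~\ref{thm:regular} therefore
holds for complex $\lambda$, complex potentials and arbitrary non-zero complex
weights, with no relation between $w_e$ and $w_{e^{-1}}$.
\end{remark}

The same count handles bi-regular graphs, a case left open in
\cite[\S1]{LMST}. One could equally start here from the results of
\cite{Spier}.

\begin{corollary}
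Let $G$ be bipartite, with all degrees equal to $a$ on one side and to $b$ on
the other, where $2\leq a<b$. Then every eigenvalue of $\cH^{\ab}$ equals
$\cV_v$ for some vertex $v$ of degree $a$. In particular, if the potential is
zero, there are no non-zero eigenvalues.
\end{corollary}

\begin{proof}
Let $\lambda$ be an eigenvalue, and take $X$ and the trees from
Theorem~\ref{thm:criterion}. Each of these trees $T$ sends
$2+\sum_{v\in V_T}(\deg_G v-2)$ edges to $X$, and this number is at least $b$
if $T$ contains a vertex of degree $b$ in $G$. Since $X$ meets at most $b|X|$
edges, one of the trees contains no such vertex. That tree is a single vertex
$v$ of degree $a$, and $\lambda=\cV_v$.
\end{proof}

\appendix

\section{Comparison with earlier criteria}\label{app}

Banks, Garza-Vargas and Mukherjee \cite[Corollary 3.4]{BGVM} proved that
$\lambda$ is an eigenvalue of the lift of $\cH$ to the universal cover if and
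only if there is a set $S\subseteq V$ such that
\begin{itemize}
\item every component $T$ of $G[S]$ is a tree, and $\lambda$ is an eigenvalue
of $\cH|_T$;
\item $\cc(G[S])>|\partial S|$.
\end{itemize}

\begin{corollary}[Spier \cite{Spier}]\label{cor:spier}
The lifts of $\cH$ to the maximal abelian cover and to the universal cover have
the same eigenvalues.
\end{corollary}

\begin{proof}
Given $S$ as above, the set $X=\partial S$ satisfies the condition of
Theorem~\ref{thm:criterion}. Given $X$ as in that theorem, let $S$ be the union
of the vertex sets of the trees. Then $\partial S\subseteq X$, so $S$ is as
above.
\end{proof}

For completeness we also derive the other theorem of \cite{LMST} from
Lemma~\ref{lem:floquet}. The argument is theirs, and we claim no novelty for
it. For an induced subgraph $F$ of $G$, put
\[
m_F(\lambda)=\sum_{N}\ \prod_{e\in N}\bigl(-|w_e|^2\bigr)
\prod_{u\in V_F\setminus V_N}(\lambda-\cV_u),
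\]
where $N$ runs over the matchings of $F$, that is, the sets of pairwise
vertex-disjoint non-loop edges. If $F$ is empty, then $m_F=1$.

\begin{proposition}[{\cite[Theorem 1.1]{LMST}}]
The number $\lambda$ is an eigenvalue of $\cH^{\ab}$ if and only if
$m_{G\setminus\gamma}(\lambda)=0$ for every union $\gamma$ of vertex-disjoint
cycles of $G$, including the empty one.
\end{proposition}

\begin{proof}
Expand $\det(-M)$ over permutations, and expand each entry by \eqref{eq:M}. A
term of the result partitions $V$ into pieces of three kinds. With the sign of
the permutation included, their contributions are:
\begin{itemize}
\item $\lambda-\cV_u$ for a single vertex $u$ at which no edge is used;
\item $-|w_e|^2$ for a non-loop edge $e$ traversed in both directions;
\item $-\prod_{e\in C}w_ez_e$ for an oriented cycle $C$.
\end{itemize}
Collecting the terms that have the same oriented cycles gives
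\[
\det(-M)=\sum_{\gamma}(-1)^{\cc(\gamma)}\,m_{G\setminus\gamma}(\lambda)
\prod_{e\in\gamma}w_ez_e ,
\]
where $\gamma$ runs over the unions of vertex-disjoint oriented cycles. The
monomial $\prod_{e\in\gamma}z_e$ determines the edges of $\gamma$ and their
orientations, and the weights are non-zero. So $\det M=0$ in $K$ exactly when
all the numbers $m_{G\setminus\gamma}(\lambda)$ vanish. Now apply
Lemma~\ref{lem:floquet}.
\end{proof}

\end{document}
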